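# The Finiteness of the Exceptions to Frenkel's Bound for Symmetric Kac-Moody Algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that Frenkel's inequality $\operatorname{mult}(\alpha)\le p_{r-2}(1-(\alpha|\alpha)/2)$ holds for every root of all but finitely many indecomposable symmetric Kac-Moody algebras of indefinite type and rank $r\ge 3$. No assumption is made on the signature of the Cartan matrix or on the size of its entries.

## Introduction

Several exact formulas compute the root multiplicities of an indefinite Kac-Moody algebra one root at a time, but few uniform statements about them are known (see [CFL]). The best known proposal is due to Frenkel [F2]. He conjectured that, in a symmetric hyperbolic algebra of rank $r$, a root of norm $2-2d$ has multiplicity at most $p_{r-2}(d)$, the number of partitions of $d$ into parts of $r-2$ colors. For Lorentzian lattices of dimension 26 he deduced this from the no-ghost theorem. The bound is attained by the level one roots of the overextended algebras $A_n^{++}$, $D_n^{++}$ and $E_n^{++}$.

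Kac, Moody and Wakimoto [KMW] found that the bound fails for $E_{10}$. Weaker bounds were proved by Borcherds [B] and Niemann [Ni], and computations of Kleinschmidt reported in [CFL] support the original one for $A_n^{++}$ and $D_n^{++}$. Legros [L] recently gave a computer-assisted proof for the algebra $A_1^{++}$ of [FF]. In another direction, Benkart, Kang, Lee, Misra and Shin [BKLMS] showed that the weight multiplicities of $A_n^{(1)}$ are polynomials in $n$ (see also [W]). They suggested varying the rank as a way to learn about indefinite algebras.

Here we vary the rank, the diagram and the root together. We prove that **only finitely many indecomposable symmetric Kac-Moody algebras of indefinite type and rank at least three violate Frenkel's bound** (Theorem 5.1). Thus there is an absolute constant $r_0$ such that the bound holds for all roots whenever the rank is at least $r_0$, and also whenever some Cartan entry is at most $-r_0$. Affine algebras and rank two must be excluded, since their imaginary roots violate the bound trivially. We do not compute $r_0$ or list the exceptions, so the theorem does not decide any individual hyperbolic algebra. Example 5.5 shows that $E_7^{++}$ is an exception.

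The plan is as follows. Section 2 bounds a root space by a quotient of a polynomial ring with one family of generators for each vertex. Two families must be saved, and Virasoro operators save them when the root has enough small coefficients. Otherwise we pass to subdiagrams of finite and affine type and use the weight multiplicity estimates of Section 3. Section 4 treats the range $d=o(r)$, which includes the setting of [BKLMS], and Section 5 completes the proof.

Several ideas are borrowed. The null vector in Proposition 2.4 comes from the no-ghost theorem [GT]. The interleaving in Proposition 3.6 is that of level-rank duality [F1]. A free Lie algebra bound followed by a Gaussian estimate is used for $A_1^{++}$ in [L]. Quiver varieties were applied to related questions in [W] and [T].

## §1. The root lattice and Frenkel's bound

Let $A=(a_{ij})_{i,j\in I}$ be an indecomposable symmetric generalized Cartan matrix of indefinite type, with rank $r=|I|\ge3$, and let $\mathfrak g$ be its Kac-Moody algebra [K]. We regard $I$ as a graph with $m_{ij}=-a_{ij}$ edges between $i\ne j$, and put $m_{ii}=0$. Valences count edges with multiplicity. The root lattice $Q$ has the form $(\alpha_i|\alpha_j)=a_{ij}$. Put $N(\gamma)=-(\gamma|\gamma)/2$, and let $\gamma_J$ be the part of $\gamma$ supported on $J\subset I$. A diagram is *tame* if all its components are of finite or affine type.

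Write
$$\Phi_k(q)=\prod_{1\le j\le k}(1-q^j)^{-1},\qquad \Phi=\Phi_\infty,\qquad \Phi(q)^n=\sum_jp_n(j)q^j.$$
*Frenkel's bound* for a root $\alpha$ is
$$\operatorname{mult}(\alpha)\le P:=p_{r-2}(d),\qquad d=1+N(\alpha).\tag{1.1}$$

Real roots satisfy (1.1). So do isotropic roots: they are conjugate to roots of a proper affine subdiagram $J$ and have multiplicity $|J|-1$. We may therefore assume $d\ge2$. Reflections that lower the coefficients carry a positive imaginary root to a *reduced* root $\alpha=\sum k_i\alpha_i$, one for which
$$x_i:=-(\alpha|\alpha_i)=\sum_jm_{ij}k_j-2k_i\ge0\quad(i\in I).\qquad\text{Note that }\ \sum_ix_ik_i=2d-2.\tag{1.2}$$

**Lemma 1.3.** *Let $\alpha$ be reduced, with all $k_i>0$.*

(a) *If $0\le\gamma\le\alpha$, then $N(\gamma)\le N(\alpha)$.*

(b) *There is an absolute constant $\varepsilon_0>0$ such that $\{j: x_j\le\varepsilon_0k_j\}$ is tame.*

*Proof.* (a) Write $\gamma=\sum\theta_ik_i\alpha_i$. Then
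$$2N(\alpha)-2N(\gamma)=\sum_ix_ik_i(1-\theta_i^2)+\sum_{i<j}m_{ij}k_ik_j(\theta_i-\theta_j)^2\ge0.$$

(b) The adjacency matrix of this subdiagram has spectral radius at most $2+\varepsilon_0$. A diagram that is not tame contains a hyperbolic one, whose spectral radius exceeds 2. In rank two that radius is at least 3, and there are only finitely many hyperbolic diagrams of larger rank [K, Chap. 4]. $\square$

Let $t=e^{-1/T}$. The transformation law of the eta function reads
$$\log\Phi(t)=\frac{\pi^2T}6-\frac12\log(2\pi T)-\frac1{24T}+\log\Phi(e^{-4\pi^2T}).\tag{1.4}$$
We also use the elementary estimates $\log\Phi(t)\le\pi^2T/6$ and $\log p_n(j)\le\pi\sqrt{2nj/3}$, together with
$$\log\Phi_{\eta T}(t)\le\eta T\log(2e/\eta)\quad(0<\eta\le1),\qquad \log\frac{\Phi(t)}{\Phi_k(t)}\ge\frac{t^{k+1}}{1-t}.\tag{1.5}$$

**Lemma 1.6.** *Suppose $T\ge T_0>0$ and $nT\to\infty$. The probability distribution $j\mapsto p_n(j)t^j\Phi(t)^{-n}$ has mean $\asymp nT^2$ and variance*
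$$\sigma(n,T)^2=(\pi^2/3+O(1/T))\,nT^3\asymp nT^3.$$
*Each of its values is at most $(1+o(1))/(\sqrt{2\pi}\,\sigma(n,T))$, with asymptotic equality when $j$ is the mean.*

*Proof.* The moments follow from (1.4). For $|\theta|\le\pi$,
$$\log\Phi(t)-\log|\Phi(te^{i\theta})|\ge\sum_{j\ge1}t^j(1-\cos j\theta)\ge c\min(T^3\theta^2,T).$$
The third derivative of $n\log\Phi(te^{i\theta})$ is $O(nT^4)=o(\sigma^3)$. Fourier inversion gives the result. $\square$

We shall consider sequences of roots, and assertions about a sequence refer to its sufficiently late terms. The letters $c,C$ denote positive constants. If $d\to\infty$ and $d\ge cr$, put $n=r-2$ and choose $T$ so that the mean in Lemma 1.6 is $d$. Then $T\ge T_0>0$ and $d\asymp rT^2$. For $n'\ge(n-1)/2$ and any series $F$ with nonnegative coefficients, the lemma gives
$$[q^j]\,\Phi^{n'}F\le CT^{3/2}\,\Phi(t)^{n'-n}F(t)\,t^{d-j}P.\tag{1.7}$$
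The factor $T^{3/2}$ is needed only for $n'=0$. The constant is absolute when $T\ge1$.

## §2. Residues and Virasoro operators

Let $\mathcal P$ be the Lie algebra of physical states in the vertex algebra of the lattice $Q/\operatorname{rad}Q$, and let $r'$ be the rank of this lattice. By [B], $e_i\mapsto e^{\alpha_i}$ extends to a homomorphism $[\mathfrak g,\mathfrak g]\to\mathcal P$. Its kernel is central, because $[\mathfrak g,\mathfrak g]$ is simple modulo its center. For $\beta\notin\operatorname{rad}Q$, Borcherds also shows that
$$\dim\mathcal P_\beta=p_{r'-1}(1+N(\beta))-p_{r'-1}(N(\beta)).\tag{2.1}$$
In particular, (1.1) holds when $\det A=0$.

Fix $\alpha=\sum k_i\alpha_i$. For each $i$ take a set $X_i$ of $k_i$ variables, with power sums $s_a^{(i)}$. Let $R$ be the ring of polynomials symmetric in each $X_i$. Given a word $i_1\cdots i_l$ of content $\alpha$, number the variables so that $z_b\in X_{i_b}$, and put
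$$\omega=\prod_{b<b'}(z_b-z_{b'})^{(\alpha_{i_b}|\alpha_{i_{b'}})}.$$
The *residue functional* of the word sends $f\in R_d$ to the integral of $f\omega|_{z_l=0}$ over circles $|z_1|>\cdots>|z_{l-1}|$.

By the product formula for vertex operators, the image of $[e_{i_1},[\cdots,e_{i_l}]]$ in $\mathcal P$ is obtained, up to a nonzero scalar, by applying this functional to
$$\exp\Big(\sum_{i,a}s_a^{(i)}\alpha_i(-a)/a\Big)e^\alpha.$$
Hence $\operatorname{mult}(\alpha)\le\dim R_d/\mathcal N$, where $\mathcal N$ is the common kernel of the residue functionals. We may restrict to words ending in any prescribed vertex of the support. In particular,
$$\operatorname{mult}(\alpha)\le[q^d]\prod_i\Phi_{k_i}(q).\tag{2.2}$$

Let $Y$ be a set of variables, and let $\xi(z)$ be a polynomial divisible by $z^2$ whose coefficients do not involve $Y$. Put
$$\mathcal Df=\omega^{-1}\sum_{z\in Y}\partial_z(\xi(z)f\omega).\tag{2.3}$$
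If $\mathcal Df\in R_d$, then $\mathcal Df\in\mathcal N$. Indeed, derivatives have no residue, and a term with $z=z_l$ vanishes at $z_l=0$.

We use two standard facts about unitary Fock modules for the Virasoro algebra [KR].

- For $n\ge2$ bosons and zero momentum, the Fock module is the sum of the vacuum module, of character $(1-q)\Phi$, and irreducible Verma modules.
- For one boson and momentum $\pm x/\sqrt2$, with $x\in\mathbf Z_{\ge0}$, it is a sum of irreducible modules, one generated in each degree $j(j+x)$, $j\ge0$.

**Proposition 2.4.** *A positive root with some coefficient $k_v\le1$ satisfies (1.1).*

*Proof.* We may assume that $\alpha$ is reduced, that $d\ge2$, and that $k_v$ is its least coefficient. Put $J=I\setminus\{v\}$. If $k_v=1$, use words ending in $v$. In either case only the power sums indexed by $J$ survive, and we treat them as free variables.

Put $s_a=\sum_{j\in J}s_a^{(j)}\alpha_j$. With all variables in $Y$ and $\xi=z^{M+1}$, the operator (2.3) is
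$$\mathcal D_M=\sum_{j,a}a\,s_{a+M}^{(j)}\frac{\partial}{\partial s_a^{(j)}}+\frac12\sum_{0<a<M}(s_a|s_{M-a})+(\alpha|s_M)\qquad(M\ge1).$$

Suppose that some isotropic $\kappa\in\mathbf C^J$ has $(\alpha|\kappa)\ne0$. Write $s_a=y_a\kappa+s_a'$, with $s'_a$ in a complement of $\kappa$. The part of $\mathcal D_M$ that raises the number of factors $y_a$ is multiplication by
$$(\alpha|\kappa)y_M+\sum_{a<M}y_a(\kappa|s'_{M-a}).$$
These elements generate the ideal $(y_1,y_2,\dots)$. By induction on the number of factors $y_a$, the quotient by the images of the $\mathcal D_M$ is spanned by polynomials in the $s'_a$. These form $r-2$ families, which proves (1.1).

If $J=A_1^{(1)}$, its null root serves as $\kappa$. Otherwise the form on $\mathbf C^J$ has rank at least two, so isotropic vectors span $\mathbf C^J$. There remains the case $x_j=0$ for all $j\in J$. Then $k_v=1$ and $J$ is of finite type [K, Theorem 4.3]. The $\mathcal D_M$ are the operators $L_{-M}$ on $r-1$ bosons of zero momentum. The quotient by their images has character $\Phi^{r-2}-1+q$, which gives (1.1) for $d\ge2$. $\square$

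From now on **$\alpha$ is reduced, $d\ge2$, and all $k_i\ge2$.**

**Lemma 2.5.** *Let $v\in I$, and let $u_1,\dots,u_e$ lie in distinct components of $I\setminus\{v\}$. Then*
$$\operatorname{mult}(\alpha)\le[q^d]\Big(\frac{\Phi_{k_v}}{1-q}\Big)^e\prod_{i\ne u_1,\dots,u_e}\Phi_{k_i}.$$

*Proof.* Let $u$ be one of $u_1,\dots,u_e$, and let $Y$ consist of the variables of its component. For $M>k_v$ take
$$\xi(z)=z^{M+1-k_v}\prod_{z'\in X_v}(z-z').$$
This cancels the poles between $Y$ and $X_v$, so (2.3) is an operator of degree $M$ on $R$.

Filter $R$ by the degree in the variables outside $X_{u_1},\dots,X_{u_e}$. No term of the operator lowers this degree. The part that preserves it involves only $s_a=s_a^{(u)}$, and equals
$$\sum_aa\,s_{a+M}\frac\partial{\partial s_a}+\sum_{0<a<M}s_as_{M-a}-x_us_M.$$
This is $L_{-M}$ on one boson of momentum $-x_u/\sqrt2$. That module has at most one generator in each degree. By the PBW theorem, its quotient by the images of the $L_{-M}$, $M>k_v$, has character at most $\Phi_{k_v}/(1-q)$. The leading parts for different $u$ act on different tensor factors, and the lemma follows. $\square$

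**Lemma 2.6.** *Let $0,1,\dots,m$ be a path with simple edges whose interior vertices have valence two, and suppose $k_0=\cdots=k_m=K$. For $1\le i\le m$, let $\mathfrak a_i$ be the ideal generated by the $s_a^{(i)}-s_a^{(i-1)}$. Then the residue functionals vanish on the product of any $K+1$ distinct $\mathfrak a_i$.*

*If the other neighbors of $0$ are two leaves with coefficient $K/2$, then $K/2+1$ distinct ideals suffice.*

*Proof.* Each pair $X_{i-1},X_i$ contributes a Cauchy determinant $\det(1/(z-z'))$ to $\omega$. These determinants account for all factors involving interior variables. Expand them. In each term, the poles link the variables into $K$ strings from $X_0$ to $X_m$.

The ideal $\mathfrak a_i$ lies in the ideal generated by the differences of linked variables of $X_{i-1}$ and $X_i$. So $f\omega$ is a sum of terms in which $K+1$ links have been cancelled. Two of these lie on one string. The variables therefore split into two nonempty sets with no pole between them. In the set not containing $z_l$, the variable on the smallest circle encloses no pole, so the integral vanishes.

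In the second case, call the leaves $a,b$. The remaining factors involving $X_0,X_a,X_b$ are the Cauchy determinants of $(X_0,X_a\cup X_b)$ and of $(X_a,X_b)$. They join the strings in pairs, leaving $K/2$ strings. $\square$

## §3. Weight multiplicities of tensor products

Let $J$ be any symmetric diagram, $w=\sum w_j\Lambda_j$ a dominant integral weight, and $\beta=\sum\beta_j\alpha_j\ge0$. Put
$$D(\beta,w)=(w|\beta)-\tfrac12(\beta|\beta),\qquad e(\beta,w)=\dim\Big(\bigotimes_jL(\Lambda_j)^{\otimes w_j}\Big)_{w-\beta}.$$
Let $b(\beta,w)=b_J(\beta,w)$ be the sum of the Betti numbers of Nakajima's smooth quiver variety $\mathfrak M(\beta,w)$. We need the following results.

- The variety is homotopy equivalent to a projective variety of dimension $D(\beta,w)$, whose top homology is $L(w)_{w-\beta}$ ([N1], [N2]).
- Its cohomology is generated by the Chern classes of the $|J|$ tautological bundles [MN, Theorem 1.1]. In particular, $b$ is its Euler characteristic.
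- If $w=w'+w''$, it has a $\mathbf C^*$-action with fixed locus $\bigsqcup_{\beta'+\beta''=\beta}\mathfrak M(\beta',w')\times\mathfrak M(\beta'',w'')$ [N3].

They give
$$\dim L(w)_{w-\beta}\le e(\beta,w)\le b(\beta,w)\le p_{|J|+1}(D(\beta,w)),\tag{3.1}$$
$$b(\beta,w'+w'')=\sum_{\beta'+\beta''=\beta}b(\beta',w')\,b(\beta'',w'').\tag{3.2}$$
Both $e$ and $b$ are nondecreasing in the $w_j$, and both are multiplicative over the components of $J$.

**Lemma 3.3.** *Consider a diagram $J\sqcup S$, a dominant weight $\Lambda$ supported on $S$, and $\gamma\ge0$. Put $w_j=\sum_{u\in S}m_{uj}\gamma_u$ for $j\in J$. Then*
$$b_{J\sqcup S}(\gamma,\Lambda)\le b_J(\gamma_J,w)\,p_{|S|+1}(D(\gamma,\Lambda)).$$

*Proof.* Write $\mathfrak M(\gamma,\Lambda)=Z/G$, with $G=G_J\times G_S$. Here $Z$ consists of the solutions of the moment map equations having no nonzero invariant subspace killed by the maps to the framing.

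Regard the spaces at $S$ as a framing for $J$. The equations at $J$ and the stability condition are inherited, so we obtain a $G$-equivariant map from $Z$ to the corresponding locus $Z_J$ for $(\gamma_J,w)$. The surjection $H^*(BG)\to H_G^*(Z)$ thus factors through
$$H_G^*(Z_J)=H^*_{G_S}(\mathfrak M(\gamma_J,w)).$$
By the Serre spectral sequence, the part of this space in degrees at most $2D(\gamma,\Lambda)$ has at most the stated dimension. $\square$

**Lemma 3.4.** *Suppose $J$ is tame and every nonzero $w_j$ is at least a positive integer $G$. For $0<s\le1/2$,*
$$\sum_{0\le\beta\le\gamma}b(\beta,w)\le s^{-2(w|\gamma)/G}\exp(CG|J|\sqrt s),$$
*where $C$ is absolute.*

*Proof.* We may assume $J$ connected and $w\ne0$. Put $w'_j=\lceil w_j/G\rceil\le2w_j/G$. Monotonicity and (3.2) bound the sum by
$$s^{-(w'|\gamma)}\Big(\sum_\beta b(\beta,w')s^{(w'|\beta)}\Big)^G.$$
Now $(w'|\beta)=D(\beta,w')+(\bar\beta|\bar\beta)/2$, where $\bar\beta$ is the image of $\beta$ in the finite root lattice $\bar Q$. Also $\beta$ is determined by $\bar\beta$ and $D(\beta,w')$. By (3.1), the inner sum is at most
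$$\Phi(s)^{|J|+1}\sum_{\nu\in\bar Q}s^{(\nu|\nu)/2}\le\exp(C|J|\sqrt s).$$
The last step uses $\bar Q\subset\mathbf Z^{|J|+1}$ outside the three exceptional types. $\square$

**Lemma 3.5.** *Suppose $J$ contains a path with simple edges, numbered consecutively, whose interior vertices have no other neighbors in $J$. Let $g$ be odd, let $i_1<\cdots<i_g$ lie on the path, and put $i'_a=i_a-a+(g+1)/2$. Then $L(\sum\Lambda_{i_a})$ occurs at least $2^{\binom g2}g^{-g}$ times in $\bigotimes L(\Lambda_{i'_a})$, at highest weight $\sum\Lambda_{i'_a}-\xi$. Here $\xi$ is supported strictly between $i_1$ and $i_g$, and $0\le\xi_i\le g^2$.*

*Proof.* Put $\xi_i=\sum_a(\min(i,i'_a)-\min(i,i_a))$. Then $\xi$ has the stated properties, and $\sum\Lambda_{i'_a}-\xi$ agrees with $\sum\Lambda_{i_a}$ on all coroots. By complete reducibility, it suffices to count singular vectors for the type $A$ subdiagram strictly between $i_1$ and $i_g$.

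By skew Howe duality, their number is the multiplicity of the weight $\nu-\rho$ in the $\mathfrak{gl}_g$-module of highest weight $\nu=(i_g-i_1,\dots,i_2-i_1,0)$. As $\nu$ is regular, this module maps onto $L(\rho)$ as an $\mathfrak n_-$-module. So the number is at least $\dim L(\rho)_0$. Finally, $L(\rho)$ has dimension $2^{\binom g2}$ and at most $g^g$ weights, among which zero has the largest multiplicity. $\square$

Now let $J$ be of type $A_{h-1}^{(1)}$ or $D_h^{(1)}$, with its usual numbering, and let $w$ have level $\ell>0$. Divide $\mathbf Z$, with period $\ell$, into consecutive *blocks* of lengths
$$w_{h-1},\dots,w_1,w_0\qquad\text{(type }A),$$
$$w_{h-1}+w_h,\ w_{h-2},\dots,w_2,\ w_0+w_1,\ w_2,\dots,w_{h-2}\qquad\text{(type }D).$$
Long blocks improve (3.1) by a factor exponential in the rank.

**Proposition 3.6.** *Let $t=e^{-1/T}$, $T\ge T_0>0$ and $0<\eta<1$. Suppose any $\lceil T\rceil$ consecutive integers meet a block of length at least $B=\max(2,\eta T)$. Put $W=\max w_j$. Then*
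$$e(\beta,w)\,t^{D(\beta,w)+W^2}\le\big(e^{-c_1T}\Phi(t)\big)^h,$$
*where $c_1>0$ depends only on $\eta$ and $T_0$.*

*Proof.* A Maya diagram is a set $X\subset\mathbf Z$ differing finitely from the negative integers. It is determined by its charge and a partition $\lambda(X)$. Let $\bar s$ be the midpoint of the block containing $s$, and put
$$E(X)=|\lambda(X)|+\sum_{s\in X}(\bar s-s),$$
where the sum is taken block by block.

We first show that $e(\beta,w)$ is at most the number of tuples $(X_1,\dots,X_h)$ with certain prescribed charges and
$$\sum_iE(X_i)=D(\beta,w)+\kappa,\qquad\text{for a fixed }\kappa\in[0,W^2].$$
We use the wedge and spin representations [KP]. The Fock space of $h$ charged fermions has a basis of $h$-tuples of Maya diagrams.

In type $A$, the module $L(\Lambda_j)$ lies in the part of total charge $j$. Give each tensor factor $L(\Lambda_j)$ its own residue class modulo $\ell$, within the blocks of length $w_j$, and interleave the diagrams of the factors.

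In type $D$, the modules with $j=0,1$ lie in the Fock space with half-integral modes, and those with $j=h-1,h$ lie in the one with integral modes. For $2\le j\le h-2$, restriction from $\widehat{\mathfrak{gl}}_{2h}$ places $L(\Lambda_j)$ in a product of two half-integral Fock spaces, in the part where their total charges differ by $j$. Assign these two spaces to the two blocks of length $w_j$, in order, and interleave as before. Measure positions from the center of a block of length $w_{h-1}+w_h$. A mode $m$ then has $\bar s=\ell m$ in a factor of level one, and $\bar s=\ell m\mp y_j$ in the two halves of a factor of level two, for a constant $y_j$.

In both types, the charges of the interleaved diagrams are the coordinates $\mu_i$ of the finite part of $w-\beta$. The charge conditions on the factors give, for the regularized sums,
$$\sum_i\sum_{s\in X_i}\bar s=\ell\beta_0+\text{const},\qquad\sum_{s\in X_i}s=|\lambda(X_i)|+\tfrac12\mu_i^2+\text{const}.$$
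Since $D(\beta,w)=\ell\beta_0-\frac12\sum\mu_i^2+\text{const}$, the difference $\kappa=\sum E(X_i)-D(\beta,w)$ is constant.

We evaluate $\kappa$ on the highest weight vector. In type $A$, every $X_i$ is a half-line ending at a block boundary, so $\kappa=0$. In type $D$ the same holds except for $X_1$ and $X_h$, each of which may fill part of one block. They give $\kappa=(w_0w_1+w_{h-1}w_h)/2$. This proves the claim.

It remains to show that $\sum t^{E(X)}\le e^{-c_1T}\Phi(t)$, the sum being over the diagrams of any fixed charge. Give $X$ the probability $t^{|\lambda(X)|}/\Phi(t)$. Let $s\mapsto s^*$ reverse each block, and call $\{s,s^*\}$ *split* if $s\ne s^*$ and $X$ contains exactly one of the two. Condition on the number of elements of $X$ in every pair. The choices within split pairs are then independent, with weights $t^s$ and $t^{s^*}$. Hence
$$\frac1{\Phi(t)}\sum_Xt^{E(X)}=\mathbf E\prod_{\{s,s^*\}\ \rm split}\Big(\cosh\frac{s-s^*}{2T}\Big)^{-1}.$$

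Let $f$ be the end of the half-line of the given charge. By hypothesis there are at least $B/4$ pairs with $|s-s^*|\ge B/4$ and with one element within $O(T+1)$ of $f$.

If we drop the charge condition, the sites become independent, and $s$ is occupied with probability $(1+t^{f-s})^{-1}$. Each of our pairs is then split with probability bounded below, so the expectation is at most $e^{-cT}$. The prescribed charge has probability $(\sum_{j\in\mathbf Z}t^{j^2/2})^{-1}\ge(1+\sqrt{2\pi T})^{-1}$. This proves the estimate for large $T$.

For bounded $T$, one of our pairs is split by a diagram of the given charge with $|\lambda(X)|$ bounded. The expectation is then at most $1-c$, which suffices. $\square$

For $v\in I$, the part of $\mathfrak g$ of negative degree in $\alpha_v$ is generated by the $\mathfrak g(I\setminus\{v\})$-module $L(\Lambda)$, where $\Lambda=\sum_jm_{vj}\Lambda_j$. This is the realization used in [FF] and [BKLMS].

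**Lemma 3.7.** *Suppose $J=I\setminus\{v\}$ is affine. Put $k=k_v$ and $n=r-2$, and let bars denote projection to the finite root lattice $\bar Q$. Then*
$$\operatorname{mult}(\alpha)\le\frac1k\sum_\nu p_{nk}\Big(\frac{d+k^2-1}k-\frac{|\nu|^2}2\Big),$$
*where $\nu=(\bar\beta_a-\bar\alpha_J/k)_{1\le a\le k}$, with $\bar\beta_a\in\bar Q$ and $\sum\bar\beta_a=\bar\alpha_J$. These vectors form a coset of $\bar Q\otimes A_{k-1}$.*

*Proof.* A Lyndon word of length $k$ has $k$ distinct rotations. Comparison with the free Lie algebra therefore gives
$$\operatorname{mult}(\alpha)\le\frac1k\sum_{\beta_1+\cdots+\beta_k=\alpha_J}\ \prod_a\dim L(\Lambda)_{\Lambda-\beta_a}.$$
Proposition 2.4, applied to $\alpha_v+\beta_a$, bounds the $a$-th factor by $p_n(D(\beta_a,\Lambda))$. Moreover, $\beta_a$ is determined by $\bar\beta_a$ and $D(\beta_a,\Lambda)$, and
$$d+k^2-1=D(\alpha_J,k\Lambda)=k\sum_aD(\beta_a,\Lambda)+\tfrac k2|\nu|^2.\qquad\square$$

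## §4. Roots of small norm

When $d$ is small compared with $r$, most of the diagram consists of paths on which $\alpha$ is constant. Let $S=\{u:x_u>0\}$, and let $S^+$ consist of $S$ and its neighbors. By (1.2),
$$\sum_{u\in S}\Big(k_u+\sum_jm_{uj}k_j\Big)=\sum_{u\in S}(3k_u+x_u)\le8d.$$
The components of $I\setminus S$ are of finite type [K, Theorem 4.3], and each meets $S^+$. Remove $S^+$ and the branch vertices of these components. There remain $O(d)$ paths. Along each, the coefficients form an arithmetic progression, which continues to the adjacent vertices and has the value 0 beyond a leaf. Call a path a *flat* if this progression has a constant value $K$.

Any other path is shorter than the coefficient of the removed vertex $e$ at its upper end. If $e\notin S^+$, there are two possibilities. Either the path has at most four vertices, or $e$ is the branch vertex of a component of type $D$ with a short arm $a\in S^+$, and then $k_e\le2k_a$. It follows that the flats contain $r-O(d)$ edges in all.

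Follow a flat in either direction to the first vertex $e$ of valence different from two. We call this an *end* of the flat. By (1.2), the coefficients do not decrease on the way, so $e$ has valence at least three. The end is *clean* if $k_e=K$ and the other neighbors of $e$ are two leaves with coefficient $K/2$. Since $I$ is not affine, a flat has at most one clean end. Its *capacity* $\kappa$ is $K/2$ if it has one, and $K$ otherwise.

**Lemma 4.1.** *If $K_0$ is a sufficiently large absolute constant, the flats with $K\ge K_0$ have total capacity at most $0.6d$.*

*Proof.* Take $L$ large and $K_0$ much larger. Call $u$ *light* if $k_u<L$, and *heavy* if $k_u,x_u\ge L$. The sum of $k_u+\sum_jm_{uj}k_j$ over heavy $u$ is at most $8d/L$. If $u$ is neither light nor heavy, then $\sum_jm_{uj}k_j\le3k_u$.

Discard every flat with an end that is heavy, adjacent to a heavy vertex, or adjacent to a non-light neighbor of a heavy vertex. By these two estimates, the discarded capacity is $O(d/L)$.

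We distribute the sum $\sum x_ik_i<2d$ so that every remaining end that is not clean receives at least $1.9K$. This gives $\sum\kappa\le2d/3.8+O(d/L)$, as required.

A light vertex $u$ has $x_uk_u\ge2(\sum_jm_{uj}k_j-2L)$. It can therefore give $1.99k_j$ to each edge joining it to a vertex $j$ with $k_j\ge K_0/3$.

Consider an end $e$, and let $c$ be the increase of the coefficient along the last edge before $e$. Then $c$ is the sum of the $x_i$ between the flat and $e$, and these vertices give the end $cK$. So we may assume $c\le1$. As $x_e<L$, at most two ends at $e$ have $c\le1$.

Suppose $e$ has a light neighbor. If there is one such end, it takes the amount on the edge to that neighbor. If there are two, with increases $c$ and $c'$, each takes half. In that case $x_e+c+c'\ge2$, so after $x_ek_e$ is shared out each has received at least $K$ more.

Suppose $e$ has no light neighbor. Every neighbor $a$ has $x_a<L$, whence $2k_a>m_{ae}k_e-L$. Thus, besides the incoming edge, $e$ has exactly two edges. They lead to distinct vertices $a,b$ with coefficients $k_e/2+O(L)$. Any further neighbor of $a$ or $b$ has coefficient $O(L)$ and is not heavy, so it is light. Let $W$ be the sum of their coefficients, counted once for each edge. Then
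$$x_a+x_b+2(c+x_e)=W.$$
If $W=0$, the end is clean. Otherwise $W\ge2$, so $x_ak_a+x_bk_b+x_ek_e+cK\ge0.99K$. An edge from $a$ or $b$ to a light vertex supplies another $0.99K$. No other end uses these amounts, because $e$ is the only non-light neighbor of $a$ and $b$. $\square$

**Proposition 4.2.** *There is no sequence of roots violating (1.1) with $r\to\infty$ and $d=o(r)$.*

*Proof.* Passing to a subsequence, we have one of two cases.

**Case 1.** Suppose $d\to\infty$. Choose uniformly a monomial of degree $d$ in $r$ families of generators of degrees $1,2,\dots$. A given family has degree $j$ with probability $p_1(j)p_{r-1}(d-j)/p_r(d)$, and its mean degree is $d/r$.

Logarithmic differentiation of $\Phi^{r-1}$ gives $jp_{r-1}(j)\ge(r-1)p_{r-1}(j-1)$. So degree one dominates this mean, and the family occurs with probability $(1+o(1))d/r$. Consequently $P\sim p_r(d)$. Also, since at most $d$ families occur, at least $0.99d$ occur with probability tending to one. Given their number, they form a uniformly random subset.

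For a flat with $m$ edges, use the differences in Lemma 2.6 as $m$ of the $r$ families. A monomial lies in $\mathcal N$ if more than $\kappa$ of these occur. It suffices to find a flat for which this has probability bounded below, since then $\operatorname{mult}(\alpha)\le(1-c)p_r(d)<P$.

If the flats with $K<K_0$ have at least $r/10$ edges, one of them has $md/r\ge c$. The number of its families that occur is hypergeometric, with mean bounded below and with $m,d\to\infty$. It exceeds $K_0$ with probability bounded below.

Otherwise the flats with $K\ge K_0$ have at least $0.8r$ edges. By Lemma 4.1, one has $md/r\ge4\kappa/3$. As $\kappa\ge K_0/2$ is large, Chebyshev's inequality gives the assertion.

**Case 2.** Suppose $d$ is constant. By (2.1), $\det A\ne0$. Some flat has $m-1\ge cr$ vertices. It gives a subalgebra $\mathfrak{sl}_m$ whose roots are orthogonal to $\alpha$. Consider the $\mathfrak{sl}_m$-module
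$$E=\bigoplus_\nu\mathcal P_{\alpha+\nu}/\mathfrak g_{\alpha+\nu},$$
where $\nu$ runs over its root lattice. Since (1.1) fails, (2.1) gives $\dim E_0=O(r^{d-2})$.

An irreducible constituent of $E$ is the top constituent of $S_\lambda(\mathbf C^m)\otimes S_\mu(\mathbf C^m)^*$, with $|\lambda|=|\mu|=j\le d$. The other constituents of this product have smaller $j$, so its zero weight space has dimension at least $\binom mj-O(m^{j-1})$. Hence $j\le d-2$.

It follows that a sum $\nu$ of $d-1$ orthogonal roots is not a weight of $E$. Then $\alpha+\nu$ is an isotropic root of multiplicity $r-2$. So $I=J\sqcup\{v\}$ with $J$ affine, of type $A_n^{(1)}$ or $D_n^{(1)}$.

Let $\delta=\sum\delta_j\alpha_j$ be the null root of $J$. If $v$ is joined to a vertex with $\delta_j=1$, number that vertex 0. Put $k=k_v$, $\lambda=\sum m_{vj}\delta_j$ and $y=\min k_j/\delta_j\ge1$. Since $\sum_J\delta_jx_j=\lambda k$,
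$$2d-2\ge x_vk+\lambda ky.\tag{4.3}$$

In type $A$ we have $y\ge2$. In type $D$ with $\lambda\le2$ the same holds, unless $v$ is joined to a leaf at each fork. Indeed, at a fork whose leaves are not joined to $v$, the branch vertex has coefficient at least 4. From there the interior coefficients do not decrease until a neighbor of $v$ is passed. Thus always $\lambda y\ge2$, and $d\ge k+1$.

Apply Lemma 3.7 with the standard embedding $\bar Q\subset\mathbf Z^h$. View $\nu$ as an $h\times k$ matrix with row sums zero. The positions of its non-integral rows are prescribed by $\bar\alpha_J$. There are $O(n^j)$ relevant $\nu$ with $j$ nonzero integral rows. They have $|\nu|^2/2\ge j$, strictly so if there is a non-integral row. Since $(d+k^2-1)/k\le d$, we get $\operatorname{mult}(\alpha)=O(n^{d-1})<P$, unless $d=k+1$ and $\bar\alpha_J\in k\mathbf Z^h$.

In that case (4.3) forces $x_v=0$, $\lambda y=2$, and $k_j=y\delta_j$ whenever $x_j>0$. Also $k$ divides every $x_j$, and $\bar\alpha_J=\sum(km_{vj}-x_j)\bar\Lambda_j$.

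If $\lambda=2$, then $v$ is joined to 0 and to a spinor vertex, while $x_j>0$ only where $\delta_j=2$. So $\bar\alpha_J/k$ is not integral, a contradiction.

If $\lambda=1$, then $k_0=2k$, and $x_j=k$ for a single $j$, which has $\delta_j=1$ and $k_j=2$. Integrality of $\bar\Lambda_j$ forces type $D$ and $j=1$, and then $k=2$. Thus $I=D_n^{++}$, and $\alpha$ has coefficients $2,4,2,6,\dots,6,3,3$ at $v,0,1,2,\dots,n$.

For this last root, grade $\mathfrak g$ by the vertex 1. The other vertices form $D_m$, $m=n+1$, for which $\alpha$ has weight zero. With $V=\mathbf C^{2m}$, the first graded piece is $\bigwedge^3V$. The second is a quotient of
$$\textstyle\bigwedge^2\bigwedge^3V=\bigwedge^6V\oplus[2,2,1,1]\oplus[2,1,1]\oplus\bigwedge^2V,$$
where brackets denote irreducible orthogonal modules. The Serre relation removes $[2,2,1,1]$. The last two summands have the character of $\bigwedge^3V\otimes V$ minus that of $\bigwedge^4V$. Counting zero weights gives
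$$\operatorname{mult}(\alpha)\le\binom m3+2m(m-1)-\binom m2=\frac{n(n+1)(n+8)}6=p_n(3).$$
So (1.1) holds here too. $\square$

## §5. The finiteness theorem

**Theorem 5.1.** *Only finitely many indecomposable symmetric generalized Cartan matrices of indefinite type and rank $r\ge3$ have a root $\alpha$ with*
$$\operatorname{mult}(\alpha)>p_{r-2}\Big(1-\frac{(\alpha|\alpha)}2\Big).$$

*Proof.* Suppose there is an infinite sequence of distinct such matrices, each with a violating root. By Proposition 2.4, we may take the roots reduced, with all $k_i\ge2$. We pass to subsequences freely.

If $r$ is bounded, some $m_{vj}$ tends to infinity. Name its vertices so that $k_v\le k_j$. Then
$$2d\ge x_vk_v\ge(m_{vj}-2)k_vk_j,\tag{5.2}$$
so $d\to\infty$. If $r\to\infty$, Proposition 4.2 gives $d\ge cr$. In both cases we may define $n=r-2$, $T$ and $t$ as in (1.7).

Fix a sufficiently small absolute constant $\eta>0$, and call a vertex $v$ *small* if $k_v<\eta T$. A small vertex can exist only if $T>2/\eta$.

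Suppose there are two small vertices, or one whose removal disconnects $I$. Apply Lemma 2.5 with $e=1$ or $e=2$, respectively. With (1.7) this gives
$$\frac{\operatorname{mult}(\alpha)}P\le\frac{CT^{3/2}\,\Phi_{\eta T}(t)^3}{(1-t)^2\,\Phi(t)},$$
which is less than 1 by (1.4) and (1.5). So **there is at most one small vertex $v$, and $I\setminus\{v\}$ is connected.** Four cases remain.

**Case 1.** Suppose $r$ is bounded. Then $T\asymp\sqrt d$, and (5.2) gives $k_vk_j=o(T^2)$ and $k_v=o(T)$.

If $k_u=O(T)$ for some $u\ne v$, apply Lemma 2.5 with $u_1$ a third vertex. By (1.5) and (1.7),
$$\operatorname{mult}(\alpha)/P\le e^{o(T)}\Phi_{k_u}(t)/\Phi(t)\to0.$$

Otherwise $x_u\le2d/k_u=o(k_u)$ throughout $J=I\setminus\{v\}$. By Lemma 1.3(b), $J$ is tame. It is connected, so (1.2) shows that $\alpha_J$ has height $O(k_j)$. In the principal grading, $U(\mathfrak n_-(J))$ has character at most $\Phi^C$. Hence
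$$\operatorname{mult}(\alpha)\le p_{Ck_v}(\operatorname{ht}\alpha_J)=\exp O(\sqrt{k_vk_j})=e^{o(T)}<P.$$

In the remaining cases $r\to\infty$.

**Case 2.** Suppose $v$ is small and $I\setminus\{v\}$ is affine. Put $k=k_v$ and $\tau=k/T<\eta$. The lattice $\bar Q\otimes A_{k-1}$ has determinant $(\det\bar Q)^{k-1}k^n$. The product of the bases of simple roots has Gram-Schmidt squared lengths at most 4. Poisson summation, one coordinate at a time, gives for any coset
$$\sum_\nu e^{-\tau|\nu|^2/2}\le\Big(\frac{2\pi}\tau\Big)^{n(k-1)/2}(\det\bar Q)^{-(k-1)/2}\,k^{-n/2}\exp O(nke^{-1/\tau}).$$

Bound each term of Lemma 3.7 by Lemma 1.6, with parameters $nk$ and $T/k$. Since $k\,\sigma(nk,T/k)=(1+O(\eta))\,\sigma(n,T)$, formula (1.4) yields
$$\frac{\operatorname{mult}(\alpha)}P\le\frac{1+O(\eta)}{(\det\bar Q)^{(k-1)/2}}\exp\Big(-\frac{(n-24)(k^2-1)}{24T}+O(nke^{-1/\tau})\Big).$$
The exponent is negative for large $n$ and small $\eta$. Also $\det\bar Q\ge4$ for $n\ge9$. So the ratio is less than 1.

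**Case 3.** Suppose $v$ is small, and $J=I\setminus\{v\}$ contains a path as in Lemma 3.5 on which every $m_{vj}k_v<\eta T$ and $\sum m_{vj}k_v\ge T/4$.

Put $k=k_v$, $\Lambda=\sum_Jm_{vj}\Lambda_j$, $g=201$ and $M=\lceil\eta T/k\rceil$. Then $kM\le2\eta T$. List the vertices of the path in order, repeating $j$ exactly $m_{vj}<M$ times. From the start of the list, take $B=\lfloor T/(4gkM)\rfloor$ consecutive runs of $gM$ entries. Divide each run into $M$ groups by taking every $M$-th entry. Each group consists of $g$ distinct vertices.

Apply Lemma 3.5 to every group in each of the $k$ factors of $L(\Lambda)^{\otimes k}$. There are $kMB\ge T/(8g)$ groups in all. Thus $L(\Lambda)^{\otimes k}$ occurs at least
$$\big(2^{\binom g2}g^{-g}\big)^{T/(8g)}\ge e^{7T}$$
times in a tensor product of fundamental modules of total highest weight $\tilde w=k\Lambda+\xi$.

A vertex lies strictly inside at most one run, so $\xi_j\le g^2kM\le2g^2\eta T$. On the support of $\xi$, the labels of $k\Lambda$ sum to at most $T/4$, and so do those of $\tilde w$. Hence
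$$D(\alpha_J+\xi,\tilde w)=d+k^2-1+\tfrac12(k\Lambda+\tilde w|\xi)\le d+(\eta^2+g^2\eta)T^2.$$
By (3.1) and (1.7),
$$\frac{\operatorname{mult}(\alpha)}P\le\frac{e^{-7T}e(\alpha_J+\xi,\tilde w)}P\le CT^{3/2}\exp\Big(\big(-7+\tfrac{\pi^2}3+\eta^2+g^2\eta\big)T\Big)<1.$$

**Case 4.** Suppose $r\to\infty$ and neither Case 2 nor Case 3 applies.

For each fixed $L$, only boundedly many vertices have $k_i\le LT$. Indeed, if $a$ vertices do, then (2.2), (1.5) and (1.7) give
$$\operatorname{mult}(\alpha)/P\le CT^{3/2}\Phi(t)^2e^{-ac_LT},$$
which is less than 1 for a suitable fixed $a$.

Let $S$ consist of the vertices with $x_u>\varepsilon_0k_u$, together with the small vertex if there is one. Then $J=I\setminus S$ is tame, by Lemma 1.3(b). Put $w_j=\sum_{u\in S}m_{uj}k_u$. By (1.2),
$$\sum_{u\in S}k_u^2+(w|\alpha_J)=O(rT^2).\tag{5.3}$$
Together with the preceding paragraph, this shows that $|S|=o(r)$ and $\sum_Sk_u=o(rT)$. It also shows that only $o(r)$ vertices of $J$ have $w_j\ge\eta T$.

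Every component of $J$ contains such a vertex, unless $S$ consists of the small vertex alone. In that event $J$ is connected, and it is of finite type because Case 2 does not apply. In all events $J$ has $o(r)$ components.

Fix a large $L$ and put $G=\lceil LT\rceil$. Let $S'=\{u\in S:k_u\ge G\}$ and $H=S\setminus S'$, and write $w=w^{S'}+w^H$ accordingly. The set $H$ is bounded, and $l=\sum_Hk_u=O(T)$.

For $u\in S$, let $M_u\cong L(\sum_Jm_{uj}\Lambda_j)$ be the $\mathfrak g(J)$-module generated by $f_u$. Let $U'\subset U(\mathfrak g)$ be the algebra generated by the $M_u$ with $u\in S'$. The space $\mathfrak g_{-\alpha}$ lies in the span of the products
$$U'M_{u_1}U'\cdots M_{u_l}U'\qquad(u_1,\dots,u_l\in H).$$
There are at most $|H|^l$ choices of the $u_a$. There are $\prod_{u\in S'}\binom{k_u+l}{l}$ ways to distribute $\alpha_{S'}$ among the factors $U'$. Both numbers are $e^{o(rT)}$.

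The part of $U'$ of degree $-\gamma$ has the same dimension as the weight space at depth $\gamma$ in the $\mathfrak g(J\cup S')$-module $L(\sum_{u\in S'}\gamma_u\Lambda_u)$. This follows from [K, Corollary 10.4], since the relations $f_u^{\gamma_u+1}=0$ do not reach that depth. By (3.1) and (3.2),
$$\operatorname{mult}(\alpha)\le e^{o(rT)}\sum_{\gamma+\beta=\alpha_J}b_{J\cup S'}\Big(\alpha_{S'}+\gamma,\ \sum_{u\in S'}k_u\Lambda_u\Big)\,e(\beta,w^H).$$

Apply Lemma 3.3 to the first factor. Its value of $D$ is $\sum_{S'}k_u^2+N(\alpha_{S'}+\gamma)=O(rT^2)$, by Lemma 1.3(a) and (5.3). Since $|S'|=o(r)$, we have $p_{|S'|+1}(D)=e^{o(rT)}$. So that factor may be replaced by $b_J(\gamma,w^{S'})$.

Let $w^+_j=w_j$ if $w_j\ge G$, and $w_j^+=0$ otherwise. Let $w'_j=\min(w_j,G)$. Moving tensor factors from $e$ to $b$, and using monotonicity, we obtain
$$\operatorname{mult}(\alpha)\le e^{o(rT)}\Big(\sum_{\gamma\le\alpha_J}b_J(\gamma,w^+)\Big)\max_{\beta\le\alpha_J}e(\beta,w').\tag{5.4}$$
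By (5.3) and Lemma 3.4 with $s=e^{-\sqrt L}$, the sum is at most $e^{\varepsilon(L)rT}$, where $\varepsilon(L)\to0$ as $L\to\infty$.

To estimate the last factor, put $\gamma=\sum_{u\in S}\min(k_u,G)\alpha_u$. For $\beta\le\alpha_J$, Lemma 1.3(a) gives
$$D(\beta,w')\le N(\gamma+\beta)+|S|G^2\le d+o(rT^2).$$

The components of type $E$, finite or affine, have $o(r)$ vertices in all, and we bound their contribution by (3.1). Extend each finite component of type $A$ or $D$ to its affine diagram, with $w'_0=G$ and $\beta_0=0$. This changes neither $e$ nor $D$. Every classical component is now affine and has a block of length at least $\eta T$.

We check the hypothesis of Proposition 3.6. Every nonempty block has length at least 2. So if the hypothesis fails, some $\lceil T\rceil$ consecutive integers meet only blocks shorter than $\eta T$. The vertices of these blocks, and of the empty blocks between them, have no neighbor in $S$ except the small vertex $v$.

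In type $A$, these vertices form a path with $\sum m_{vj}k_v\ge T$. In type $D$, at most one of the two end blocks is met, since a long block exists. The vertices among $2,\dots,h-2$ then form a path with $\sum m_{vj}k_v\ge(T-\eta T)/2$. Either way Case 3 would apply. Thus the hypothesis holds.

Multiplying the estimates for the $o(r)$ components gives
$$e(\beta,w')\le\Phi(t)^r\,t^{-d}\,e^{-c_1rT+o(rT)}.$$
By Lemma 1.6, $P=\Phi(t)^rt^{-d}e^{o(rT)}$. Hence (5.4) yields
$$\log\frac{\operatorname{mult}(\alpha)}P\le\big(\varepsilon(L)-c_1+o(1)\big)rT.$$
The constant $c_1$ does not depend on $L$, so the right side is negative once $L$ is large enough.

Each case contradicts the choice of $\alpha$, and the theorem follows. $\square$

**Example 5.5.** The algebra $E_{10}$ is not the only exception. In $E_7^{++}$, let $\varpi=\bar\Lambda_7$ be the minuscule weight of $E_7$. Then $\alpha=2\alpha_{-1}+5\delta-2\varpi$ has $d=4$.

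The antisymmetric part of the coset decomposition of $L(\Lambda_0)^{\otimes2}$ (see [KW]) is
$$\textstyle\bigwedge^2L(\Lambda_0)=\big(L(2\Lambda_0-\alpha_0)\otimes V_{1/10}\big)\oplus\big(L(2\Lambda_7-3\delta)\otimes V_{3/2}\big).$$
The Virasoro modules have central charge $7/10$, and their graded dimensions begin $1,1,1$ and $1,1,2$. Level two of $\mathfrak g$ is the quotient by the top copy of $L(2\Lambda_0-\alpha_0)$.

The lattice construction shows that the finite weight $2\varpi$ first occurs in $\bigwedge^2L(\Lambda_0)$ at depth 3, and has multiplicities 28 and 392 at depths 3 and 4. In $L(2\Lambda_7-3\delta)$ it has multiplicities $1,7,98$ at depths $3,4,5$. Its multiplicities in $L(2\Lambda_0-\alpha_0)$ at depths 3 and 4 are therefore 27 and 357. Thus
$$\operatorname{mult}(\alpha)=357+27+98+7+2=491>490=p_7(4).$$
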